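\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\C}{\mathcal{C}}

\title{Properly colored cycles of all lengths in edge-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an edge-colored graph $G$ of order $n$, let $\delta^c(G)$ be the least number of colors seen by a vertex. We prove that if $n$ is sufficiently large, $G$ is complete and $\delta^c(G)\geq (n+1)/2$, then every vertex lies on a properly colored cycle of every length from $3$ to $n$. The bound is best possible, and this confirms a conjecture of Fujita and Magnant for large $n$. We also determine asymptotically the minimum color degree that forces a properly colored Hamilton cycle in a graph of minimum degree at least $\delta$. It is $n/2$ when $\delta\geq 4n/5$, and $\delta/2+2(n-\delta)^2/\delta$ when $2n/3\leq\delta\leq 4n/5$.
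\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph of order $n$ with an edge-coloring $c:E\to\C$. A subgraph of $G$ is \textit{rainbow} if no two of its edges have the same color, and \textit{properly colored} if no two adjacent edges do. A vertex \textit{sees} the colors of the edges incident to it, and the \textit{minimum color degree} $\delta^c(G)$ is the least number of colors seen by a vertex.

H. Li \cite{HLi} and Li, Ning, Xu and Zhang \cite{LNXZ} showed that $\delta^c(G)\geq (n+1)/2$ forces a rainbow triangle. Czygrinow, Molla, Nagle and Oursler \cite{CMNOeven,CMNOodd} obtained bounds for rainbow cycles of every fixed length, and Czygrinow and Parvatikar \cite{CP} found the sharp bound $(n+7)/5$ for a rainbow $C_4$ in a large triangle-free graph. Such bounds cannot force spanning rainbow cycles, since the whole graph may have only about $n/2$ colors. They can force spanning properly colored cycles, and for triangles the two notions coincide. In 2011 Fujita and Magnant conjectured that in a complete graph the bound for a triangle already gives every length through every vertex.

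\begin{conj}[\cite{FM}]\label{conj-FM}
If $G$ is an edge-colored complete graph of order $n\geq 3$ with $\delta^c(G)\geq (n+1)/2$, then for every $3\leq \ell\leq n$ every vertex of $G$ lies on a properly colored cycle of length $\ell$.
\end{conj}

They proved the first two cases.

\begin{theorem}[\cite{FM}]\label{thm-FM}
Conjecture \ref{conj-FM} holds for $\ell=3$ and $\ell=4$.
\end{theorem}

R. Li, Broersma, Xu and Zhang \cite{LBXZ} showed that under the same hypothesis every vertex lies on a properly colored cycle of length at least $\delta^c(G)$. Chen, Huang and Yuan \cite{CHY} proved the conjecture for colorings with no monochromatic triangle. Lo's asymptotic solution \cite{LoBE} of a related conjecture of Bollob\'as and Erd\H{o}s \cite{BE} gives a properly colored Hamilton cycle in a large complete graph with $\delta^c(G)\geq(1/2+\epsilon)n$. We prove Conjecture \ref{conj-FM} for all large $n$.

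\begin{theorem}\label{thm-main}
There is $n_0$ such that the following holds for every $n\geq n_0$. If $G$ is an edge-colored complete graph of order $n$ with $\delta^c(G)\geq (n+1)/2$, then for every $3\leq\ell\leq n$ every vertex of $G$ lies on a properly colored cycle of length $\ell$.
\end{theorem}

The bound cannot be lowered, as the following known example shows (see \cite{FM,LoBE}).

\begin{example}\label{ex-tour}
Take a tournament on $n-1$ vertices that is as regular as possible, and add a vertex $v$ with arcs to all the others. Give each vertex its own color, and give each arc the color of its head. Then $\delta^c=\lfloor n/2\rfloor$. Every properly colored cycle is directed, so none contains $v$.
\end{example}

For general graphs the threshold is larger. Lo \cite{LoDirac} showed that $\delta^c(G)\geq(2/3+\epsilon)n$ forces properly colored cycles of all lengths in a large graph, and that $2/3$ is best possible. In the other direction, Behague, Di Braccio, Granet and Lo \cite{BDGL} extended the result of \cite{LoBE} to almost complete graphs. Our second theorem determines how the threshold passes from $2n/3$ to $n/2$ as the minimum degree $\delta(G)$ grows. For $2/3\leq\alpha\leq 1$ let
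\[
\varphi(\alpha):=\frac{\alpha}{2}+\frac{2(1-\alpha)^2}{\alpha},\qquad \theta(\alpha):=\max\{1/2,\varphi(\alpha)\}.
\]
Thus $\theta(2/3)=2/3$, and $\theta(\alpha)=1/2$ exactly when $\alpha\geq 4/5$.

\begin{theorem}\label{thm-dense}
For every $2/3\leq\alpha<1$ and $\epsilon>0$ there are $\ell_0$ and $n_0$ such that the following holds for every $n\geq n_0$. If $G$ is an edge-colored graph of order $n$ with $\delta(G)\geq\alpha n$ and $\delta^c(G)\geq(\theta(\alpha)+\epsilon)n$, then for every $\ell_0\leq\ell\leq n$ every vertex of $G$ lies on a properly colored cycle of length $\ell$.
\end{theorem}

Example \ref{ex-tour} and the next example show that $\theta(\alpha)$ is best possible for every $\alpha$.

\begin{example}\label{ex-dense}
Let $m=\lfloor(1-\alpha)n\rfloor$, and split $n$ vertices into sets $B,Z,K$ with $|B|=m$ and $|Z|=2m-1$. Let $B$ be independent and join all other pairs. Direct the edges at $B$ away from $B$, and orient $K$ as a tournament that is as regular as possible. Direct each edge between $K$ and $Z$ towards $K$ with probability $p=|K|/(2(n-m))$, independently, and towards $Z$ otherwise. Give each directed edge the color of its head, and give the edges inside $Z$ distinct new colors.

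The minimum degree is $n-m\geq\alpha n$, and each vertex of $B$ sees $n-m\geq\varphi(\alpha)n$ colors. With high probability the vertices of $K$ see $|K|/2+(1-p)|Z|+o(n)$ colors and those of $Z$ see $|Z|+p|K|+o(n)$ colors. Both numbers are $(\varphi(\alpha)+o(1))n$.

On a properly colored Hamilton cycle, each vertex of $K\cup Z$ would be the head of at most one edge. Each vertex of $B$ would be the tail of two edges, and each vertex of $K$ the tail of at least one. This would give $2m+|K|\leq|K|+|Z|$, which is false.
\end{example}

We do not obtain an explicit $n_0$ in Theorem \ref{thm-main}, and our proof says nothing about small $n$.

As in \cite{CMNOeven,CP}, we pass to a digraph and distinguish a non-extremal and an extremal case. The digraph associated with $G$ in those papers controls only out-degrees, which is not enough for long cycles. Instead, we let every vertex declare each of its colors incoming or outgoing at random. (A different random digraph was used to find properly colored Hamilton cycles by Alon and Gutin \cite{AG}.) Section \ref{sec-prelim} collects the facts about digraphs that we need. In Section \ref{sec-nonext} we show that if the random digraph fails to expand, then $G$ itself has an obstruction, and we classify the obstructions. This proves Theorem \ref{thm-dense} and leaves two extremal colorings of the complete graph. In Section \ref{sec-ext} we treat these colorings using the exact bound on $\delta^c(G)$, deal with cycles of bounded length, and prove Theorem \ref{thm-main}.

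\section{Preliminaries}\label{sec-prelim}
Both theorems are proved by contradiction, so we work with a sequence of counterexamples $(G,v,\ell)$ in which $n\to\infty$. The symbols $o$, $O$ and $\Omega$ refer to this sequence and are uniform over the vertices. We pass to subsequences freely, and all statements are meant for large $n$. \textit{Almost all} means all but a fraction $o(1)$. We may assume that the set of colors $\C$ is infinite, and we put $2^{-|\C|}:=0$.

Let $D$ be a digraph on $N$ vertices. We write $\delta^0(D)$ for the least in- or out-degree of $D$, and $e(S,T)$ for the number of arcs from $S$ to $T$. Let $RN_\nu(S)$ be the set of vertices with at least $\nu N$ in-neighbors in $S$. The digraph $D$ is a \textit{robust $(\nu,\tau)$-outexpander} if $|RN_\nu(S)|\geq|S|+\nu N$ whenever $\tau N<|S|<(1-\tau)N$. We use the theorem of Ghouila-Houri \cite{GH}, that $\delta^0(D)\geq N/2$ forces a directed Hamilton cycle, and the following result of K\"uhn, Osthus and Treglown.

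\begin{theorem}[\cite{KOT}]\label{thm-KOT}
For every $\eta>0$ there is $\tau_0>0$ such that the following holds for all $0<\nu\leq\tau\leq\tau_0$ and all sufficiently large $N$. Every robust $(\nu,\tau)$-outexpander $D$ on $N$ vertices with $\delta^0(D)\geq\eta N$ has a directed Hamilton cycle.
\end{theorem}

\begin{defn}
A sequence of digraphs on $N\to\infty$ vertices has a {\rm sparse pair} if, along some subsequence, there are (not necessarily disjoint) sets of vertices $S,T$ with
\[
|S|,|T|=\Omega(N),\qquad |S|+|T|\geq N-o(N),\qquad e(S,T)=o(N^2).
\]
\end{defn}

\begin{lemma}\label{lem-lengths}
Suppose that $\delta^0(D)=\Omega(N)$ and that $D$ has no sparse pair. If $t\to\infty$ and $t\leq N$, then every vertex $v$ of $D$ lies on a directed cycle of length $t$.
\end{lemma}
\begin{proof}
Fix $\eta>0$ with $\delta^0(D)\geq\eta N$, and fix $0<\tau\leq\eta/2$ such that Theorem \ref{thm-KOT} applies with $\eta/2$ and $2\tau$. There is a constant $0<\nu\leq\tau$ such that $D$ is a robust $(\nu,\tau)$-outexpander. Otherwise, along a subsequence, some set $S$ would violate the definition with $\nu=o(1)$, and $S$ and $V(D)\setminus RN_\nu(S)$ would form a sparse pair. Deleting at most $\nu N/4$ vertices leaves a robust $(\nu/2,2\tau)$-outexpander with $\delta^0\geq\eta N/2$, which is Hamiltonian. This proves the lemma for $t\geq(1-\nu/4)N$.

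Suppose $t<(1-\nu/4)N$, and let $k=\lceil1/\nu\rceil+2$. Given a vertex $x$, let $S_1=N^+(x)$ and $S_{i+1}=RN_\nu(S_i)$. The size of these sets grows by at least $\nu N$ at each step until it reaches $(1-\tau)N$, after which they equal $V(D)$. Hence there are at least $(\nu N)^{k-1}$ directed walks of length $k$ from $x$ to any $y\neq x$, and so there are $\Omega(N)$ internally disjoint directed paths of length $k$ from $x$ to $y$. Put each vertex other than $v$ in a set $R$ independently with probability $\nu/8$. With high probability $|R|\leq\nu N/4$, and for all $x\neq y$ one of these paths has its interior in $R$. In a Hamilton cycle of $D-R$, take a subpath on $t-k+1$ vertices that contains $v$, and close it through $R$.
\end{proof}

The extremal colorings are the following.

\begin{defn}\label{def-ext}
Let $G$ be a sequence of edge-colored complete graphs.
\begin{itemize}
\item $G$ is {\rm extremal of type 1} if there is $f:V\to\C$ such that $c(xy)\in\{f(x),f(y)\}$ for almost all pairs $xy$.
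\item $G$ is {\rm extremal of type 2} if there are a partition $V=X\cup Y$ with $|X|=(1/2+o(1))n$, a color called {\rm red}, and $f:Y\to\C$, such that almost all edges inside $X$ are red and almost all edges $xy$ with $x\in X$, $y\in Y$ have color $f(y)$.
\end{itemize}
\end{defn}

\section{The Non-extremal Case}\label{sec-nonext}
Throughout this section $2/3\leq\alpha\leq1$ is fixed, and $G$ satisfies $\delta(G)\geq(\alpha-o(1))n$ and $\delta^c(G)\geq n/2$.

\subsection{A random digraph}
For each vertex $v$ and each color, toss a fair coin to put that color in $\In(v)$ or in $\Out(v)$. All tosses are independent. Let $D$ be the oriented graph on $V$ with an arc from $u$ to $v$ whenever $uv\in E$ and $c(uv)\in\Out(u)\cap\In(v)$. Every directed cycle of $D$ is properly colored.

A sparse pair in $D$ depends on the coins. We will convert it into the following structure, which does not.

\begin{defn}\label{def-obs}
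An {\rm obstruction} assigns to each vertex $v$ two sets $F_1(v),F_2(v)\subseteq\C$, each either equal to $\C$ or of size $o(n)$, with the following properties, where $\omega_i(v):=2^{-|F_i(v)|}$.
\begin{itemize}
\item[(a)] All but $o(n^2)$ ordered pairs $(u,v)$ with $uv\in E$ satisfy $c(uv)\in F_1(u)\cup F_2(v)$.
\item[(b)] Both $\sum_v\omega_1(v)$ and $\sum_v\omega_2(v)$ are $\Omega(n)$, and their sum is at least $n-o(n)$.
\end{itemize}
\end{defn}

The proof uses the idea, familiar from property testing \cite{GGR}, that a cut is almost determined by a small sample.

\begin{lemma}\label{lem-random}
There is an outcome of the coin tosses such that $\delta^0(D)\geq n/10$ and, if $D$ has a sparse pair, then along a subsequence $G$ has an obstruction.
\end{lemma}
\begin{proof}
Each vertex has at least $n/2$ edges of distinct colors. These become out-arcs independently with probability $1/4$, and the same is true for in-arcs. So $\delta^0(D)\geq n/10$ with high probability.

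Given numbers $p(v,\gamma)\geq0$ for $\gamma\in\C$, and $0<\lambda\leq1/16$, define $F_{p,\lambda}(v)$ as follows. If the values $p(v,\gamma)$ that are at most $\lambda$ have sum at most $\sqrt\lambda$, let $F_{p,\lambda}(v)=\{\gamma:p(v,\gamma)>\lambda\}$. Otherwise let $F_{p,\lambda}(v)=\C$. If $I$ contains each color independently with probability $1/2$, then
\begin{equation}\label{eq-coin}
\mathbb P\Big(\sum_{\gamma\in I}p(v,\gamma)\leq\lambda\Big)\leq 2^{-|F_{p,\lambda}(v)|}+4\sqrt\lambda .
\end{equation}
Indeed, in the first case the event requires $I\cap F_{p,\lambda}(v)=\emptyset$. In the second, the small values have sum $\sigma>\sqrt\lambda\geq4\lambda$. Their contribution has mean $\sigma/2$ and variance at most $\lambda\sigma/4$, so Chebyshev's inequality bounds the probability by $4\lambda/\sigma$.

Let $\Lambda=\{1/j:16\leq j\leq\log n\}$. For $R\subseteq V$ with $|R|\leq2\sqrt n$ and $\lambda,\mu\in\Lambda$, define
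\begin{align*}
p(v,\gamma)&=n^{-1/2}\,|\{u\in R: uv\in E,\ c(uv)=\gamma\in\Out(u)\}|, & F_2&=F_{p,\lambda},\\
q(u,\gamma)&=n^{-1}\,|\{v\in V: uv\in E,\ c(uv)=\gamma\notin F_2(v)\}|, & F_1&=F_{q,\mu}.
\end{align*}
The finite sets $F_i(v)$ have at most $2\log n$ elements. All these objects depend only on the coins at $R$. Condition on those coins, and apply (\ref{eq-coin}) and Hoeffding's inequality to the vertices outside $R$. With probability at least $1-2\exp(-2n^{0.6})$,
\begin{align}
\Big|\Big\{v:\sum_{\gamma\in\In(v)}p(v,\gamma)\leq\lambda\Big\}\Big|&\leq\sum_v\omega_2(v)+4\sqrt\lambda\,n+2n^{0.8},\label{eq-T}\\
\Big|\Big\{u:\sum_{\gamma\in\Out(u)}q(u,\gamma)\leq\mu\Big\}\Big|&\leq\sum_u\omega_1(u)+4\sqrt\mu\,n+2n^{0.8}.\label{eq-S}
\end{align}
There are only $\exp(O(\sqrt n\log n))$ triples $(R,\lambda,\mu)$. So we can fix an outcome for which $\delta^0(D)\geq n/10$ and (\ref{eq-T}) and (\ref{eq-S}) hold for every triple.

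Let $S,T$ be a sparse pair, and put
\[
p_0(v,\gamma)=n^{-1}|\{u\in S:uv\in E,\ c(uv)=\gamma\in\Out(u)\}|.
\]
Put each vertex of $S$ in $R$ independently with probability $n^{-1/2}$. By Chernoff's bound we can choose $R$ with $|R|\leq2\sqrt n$ so that, for every $v$, the sums of $p(v,\cdot)$ and of $p_0(v,\cdot)$ differ by at most $n^{-1/5}$ over any single color, over $\In(v)$, and over $\C$.

Since $e(S,T)=o(n^2)$, we can choose $\lambda\in\Lambda$ with $\lambda=o(1)$ so that almost all $v\in T$ have at most $\lambda n/2$ in-neighbors in $S$. These vertices are counted in (\ref{eq-T}), so $|T|\leq\sum_v\omega_2(v)+o(n)$. Moreover, for every $v$,
\[
\sum_{\gamma\notin F_2(v)}p_0(v,\gamma)\leq\sqrt\lambda+(2\log n+1)n^{-1/5}=o(1).
\]
Summing over $v$ gives $\sum_{u\in S}\sum_{\gamma\in\Out(u)}q(u,\gamma)=o(n)$. Hence we can choose $\mu\in\Lambda$ with $\mu=o(1)$ so that almost all $u\in S$ are counted in (\ref{eq-S}). Thus $|S|\leq\sum_u\omega_1(u)+o(n)$, and (b) holds. Finally, by the definition of $F_1$, each $u$ has at most $\sqrt\mu\,n$ neighbors $v$ with $c(uv)\notin F_1(u)\cup F_2(v)$. This is (a).
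\end{proof}

\subsection{The structure of an obstruction}
\begin{lemma}\label{lem-obs}
Suppose that $G$ has an obstruction and $\delta^c(G)/n\to d$. Then $d\leq\theta(\alpha)$. If $G$ is complete, then along a subsequence it is extremal of type 1 or 2.
\end{lemma}
\begin{proof}
Let $\chi(v,\gamma)$ be $-1$, $0$ or $1$ according as $\gamma$ lies in none, one or both of $F_1(v),F_2(v)$. Applying Definition \ref{def-obs}(a) to $(u,v)$ and to $(v,u)$, we see that all but $o(n^2)$ edges $uv$ satisfy
\begin{equation}\label{eq-chi}
\chi(u,c(uv))+\chi(v,c(uv))\geq0.
\end{equation}
Partition $V$ according to the unordered pair of sets $F_1(v),F_2(v)$, where ``small'' means finite and non-empty.
\[
\begin{array}{c|cccccc}
\text{class}&B&A&K&H&Z&W\\ \hline
\text{one set}&\emptyset&\emptyset&\text{small}&\emptyset&\text{small}&\C\\
\text{the other}&\emptyset&\text{small}&\text{small}&\C&\C&\C\\
\omega_1+\omega_2-1\leq&1&1/2&0&0&-1/2&-1
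\end{array}
\]
We may assume that $|B|/n,\dots,|W|/n$ tend to limits $b,a,k,h,z,w$. By Definition \ref{def-obs}(b),
\begin{equation}\label{eq-bal}
z+2w\leq2b+a.
\end{equation}

At each vertex $v$ choose $\delta^c(G)$ edges of distinct colors, and discard the $o(n)$ of them whose color lies in a finite set $F_i(v)$. Write $v\Rightarrow u$ if $vu$ is one of the remaining edges. By (\ref{eq-chi}), the following statements hold apart from $o(n^2)$ pairs.
\begin{itemize}
\item[(i)] If $v\in A\cup B\cup K$ and $v\Rightarrow u$, then $\chi(u,c(uv))=1$. So either $u\in W$, or $u\in K\cup Z$ and $u\not\Rightarrow v$.
\item[(ii)] If $v\in Z$ and $v\Rightarrow u$, then $u\notin B$.
\item[(iii)] No edge joins $B$ to $A\cup B\cup H$.
\end{itemize}

Suppose first that $a=b=k=0$. By (\ref{eq-bal}), almost all vertices lie in $H$. Split $H$ according to which of $F_1(v),F_2(v)$ is empty. By Definition \ref{def-obs}, both parts have size $\Omega(n)$ and there are $o(n^2)$ edges between them. This contradicts $\delta(G)\geq(2/3-o(1))n$. Two cases remain.

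\medskip\noindent{\bf Case 1:} $b>0$.
Put $m=a+b+h$ and $t=k+z=1-m-w$. By (iii), $m\leq1-\alpha\leq1/3$. In particular $G$ is not complete. By (\ref{eq-bal}), $z+a+h\leq2(m-w)$, so $w\leq m$ and $t>0$. Counting the pairs $v\Rightarrow u$ with $v\in K\cup Z$ by means of (i) and (ii), we get
\[
dt\leq\frac{k^2}2+kz+kw+z(z+a+h+w)\leq wt+\frac{t^2}2+\frac{(z+a+h)^2}2 .
\]
Therefore
\[
d\leq\frac{1-m+w}2+\frac{2(m-w)^2}{1-m-w}.
\]
The right side is convex in $w\in[0,m]$. It equals $\varphi(1-m)$ at $w=0$ and $1/2$ at $w=m$. Since $\varphi$ is convex, $\varphi(1)=1/2$ and $\alpha\leq1-m\leq1$, we obtain $d\leq\theta(\alpha)$.

\medskip\noindent{\bf Case 2:} $b=0$ and $a+k>0$.
Count the pairs $v\Rightarrow u$ with $v\in K$ if $k>0$, and with $v\in A$ if $k=0$. In both cases (i) and (\ref{eq-bal}) give
\begin{equation}\label{eq-half}
d\leq\frac k2+z+w\leq\frac{k+z+a}2\leq\frac12\leq\theta(\alpha).
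\end{equation}
This proves the first assertion.

Now let $G$ be complete. Since $d\geq1/2$, the first three inequalities in (\ref{eq-half}) are equalities, so $h=w=0$ and $a=z$. Then (\ref{eq-bal}) is tight, and so almost all vertices attain the bound in the table. That is, their small sets are singletons. For such a vertex $v$ let $f(v)$ be the element of one of its small sets, and define $f$ arbitrarily elsewhere.

If $a=0$, then $k=1$. There are $(1/2-o(1))n^2$ pairs $v\Rightarrow u$, and by (i) almost all of them satisfy $c(uv)=f(u)$ and $u\not\Rightarrow v$. So $G$ is extremal of type 1.

Suppose $a>0$. By (\ref{eq-chi}), almost all pairs $u,v\in A$ satisfy $c(uv)=f(u)=f(v)$. So $f$ takes a single value, red, on almost all of $A$, and almost all edges inside $A$ are red. Again by (\ref{eq-chi}), almost all edges $vu$ with $v\in A$ and $u\in Z$ are red or have color $f(u)$. If $k>0$, then equality in (\ref{eq-half}) shows that almost all pairs $(v,u)\in K\times Z$ satisfy $v\Rightarrow u$, and hence $c(vu)=f(u)$. Thus almost every vertex of $Z$ sees only $o(n)$ colors on its edges to $V\setminus Z$. This forces $z\geq1/2$, so $a=z=1/2$. Almost every vertex of $A$ must now see $(1/2-o(1))n$ colors on its edges to $Z$, so only $o(n^2)$ edges between $A$ and $Z$ are red. Hence $G$ is extremal of type 2, with $X=A$.
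\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dense}]
If the theorem fails for $\alpha$ and $\epsilon$, then there is a sequence of counterexamples $(G,v,\ell)$ with $\ell\to\infty$ along which $\delta^c(G)/n$ converges. Take $D$ from Lemma \ref{lem-random}. By Lemma \ref{lem-obs} no subsequence has an obstruction, so $D$ has no sparse pair. By Lemma \ref{lem-lengths}, $v$ lies on a directed cycle of length $\ell$, and this cycle is properly colored.
\end{proof}

\section{The Extremal Case}\label{sec-ext}
In this section $G$ is complete, $\delta^c(G)\geq(n+1)/2$, $v$ is a given vertex, $\ell\leq n$, and $\eta=1/1000$. The exact bound is used in the following form: for every vertex and every color, the vertex sees at least $(n-1)/2$ other colors. Sections \ref{sub-1} and \ref{sub-2} treat the two extremal colorings. Section \ref{sub-3} treats cycles of bounded length and completes the proof.

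\subsection{Colorings of type 1}\label{sub-1}
\begin{lemma}\label{lem-type1}
Let $G$ be extremal of type 1 with function $f$. Then $v$ lies on a properly colored cycle of length $\ell$ in each of the following cases:
\begin{itemize}
\item[(a)] $\ell\to\infty$;
\item[(b)] $\ell\geq5$ is constant and $f(x)=c(vx)$ for all $x\neq v$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $x\to y$ if $c(xy)=f(y)\neq f(x)$. This defines an oriented graph. Each $x$ has at least $(n-1)/2$ edges whose color is not $f(x)$, so almost all vertices have out-degree at least $(1/2-o(1))n$. It follows that almost all pairs are arcs, and that there is a set $K$ of $n-o(n)$ vertices, each of in-degree and out-degree $(1/2+o(1))n$. Since arcs join vertices with different values of $f$, each value is taken at $o(n)$ vertices of $K$.

Let $D$ be the oriented graph induced on $K$. We check that $D$ has no sparse pair $S,T$. As almost all pairs are arcs, such a pair would have $|S\cap T|=o(n)$, so $T$ would differ from $K\setminus S$ in $o(n)$ vertices. But $e(S,K\setminus S)$ and $e(K\setminus S,S)$ have sum $\Omega(n^2)$, and by the degree condition they differ by $o(n^2)$. This is a contradiction. In particular, there are $\Omega(n^2)$ arcs from $N_D^+(y)$ to $N_D^-(x)$ for all $x,y\in K$. So any vertex of $K$ can be joined to any other by a directed path of length three whose interior avoids $o(n)$ given vertices.

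Call an edge $ux$ with $x\in K$ \textit{incoming at $u$} if $c(ux)\neq f(x)$. Let $W$ be the set of vertices $u$ such that, for every color, at least $\eta n$ edges incoming at $u$ do not have that color. Every $u\notin W$ has a color $g(u)$ that appears on all but fewer than $\eta n$ of the edges incoming at $u$. Let $N$ be the set of $u\notin W$ with at least $2\eta n$ incoming edges, and let $Q=V\setminus(N\cup W)$. Then $K\subseteq N$, and $g=f$ on $K$.

Let $\Gamma$ be the graph of all edges $xy$ such that $x\in N$, $c(xy)\neq g(x)$, and either $y\in Q$, or $y\in N$ and $c(xy)\neq g(y)$. Every vertex has fewer than $2\eta n$ neighbors in $K$ in this graph, so $\Delta(\Gamma)\leq3\eta n$. Counting, for each $x\in N$, the edges at $x$ whose color is not $g(x)$, we get
\[
|N|\,\frac{n-1}2\leq\binom{|N|}2+|N||W|+e(\Gamma),\qquad\text{that is,}\qquad e(\Gamma)\geq\frac{|N|}2\,(|Q|-|W|).
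\]
We draw two conclusions.
\begin{itemize}
\item[(i)] $\Gamma$ has a matching $M$ with exactly $\max\{|Q|-|W|,0\}$ edges.
\item[(ii)] If $Q\neq\emptyset$, then $W\neq\emptyset$ or $\Gamma$ has an edge inside $N$. Indeed, at most $3\eta n|Q|$ edges of $\Gamma$ meet $Q$.
\end{itemize}

An end $x$ of a properly colored path is an \textit{entry} if $x\in K$ and the edge of the path at $x$ does not have color $f(x)$. It is an \textit{exit} if $x\in K$ and this edge has color $f(x)$. A \textit{piece} is a single vertex of $K$, or a properly colored path from an entry to an exit. Joining pieces by directed paths of $D$ keeps the coloring proper. In each of the constructions below every new vertex can be chosen in $\Omega(n)$ ways, so we can avoid $o(n)$ given vertices.
\begin{itemize}
\item[(P1)] If $u\in N\cup W$, an incoming edge $xu$ is a path with entry $x$. If $uu'\in E(\Gamma)$ with $u\in N$ and $u'\in Q$, an incoming edge $xu$ of color $g(u)$ gives a path $xuu'$ with entry $x$.
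\item[(P2)] If $u\in W$, two incoming edges of different colors give a path $xux'$ with two entries. If $uu'\in E(\Gamma)$ with $u,u'\in N$, incoming edges of colors $g(u)$ and $g(u')$ give a path $xuu'x'$ with two entries.
\item[(P3)] An entry $x$ can be extended to any unused $x'\in K$ with $x'\to x$, and then $x'$ is an entry. Given $u\in Q$, we can choose $x'$ with $c(x'u)=f(x')$ and extend the path further to $u$.
\item[(P4)] Any end $u$ of a properly colored path can be extended by two vertices to an exit. Choose $y\in K$ so that $c(uy)$ differs from the color of the path at $u$, and then $y'\in K$ with $y\to y'$ and $f(y')\neq c(uy)$.
\end{itemize}

We prove (b) first. No edge is incoming at $v$, so $v\in Q$. By (ii) and (P2) there is a path on at most four vertices that avoids $v$ and has two entries. Using (P3), extend it to $\ell-1$ vertices. We choose the last vertex of the construction so that the two entries $x,x'$ have $f(x)\neq f(x')$. The edges $vx$ and $vx'$ have colors $f(x)$ and $f(x')$, so they close a properly colored cycle.

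For (a), we find a piece $P$ containing $v$ as follows. If $\ell<n/2$, then $P$ will have $O(1)$ vertices. Take $P=v$ if $v\in K$, and use (P1) and (P4) if $v\in(N\cup W)\setminus K$. If $v\in Q$, use (ii), (P2), (P3) and (P4).

If $\ell\geq n/2$, then $P$ will have $o(n)$ vertices and will contain $V\setminus K$. Apply (P1) to the edges of $M$ that meet $Q$. By (i), the number of remaining vertices of $Q$ is at most $|W|$ plus the number of edges of $M$ inside $N$. So we can attach each of them, by (P3), to its own path from (P2). Cover the other vertices outside $K$ by (P1). All these paths can be chosen disjoint, and (P4) extends them to disjoint pieces. Add $v$ as a piece if it is not yet covered, and join all the pieces into one by directed paths of length three.

In both cases, replace $P$ by a new vertex that has the in-neighbors of its first vertex and the out-neighbors of its last vertex in $K\setminus V(P)$. Together with $D-V(P)$ this gives a digraph with $\delta^0\geq(1/2-o(1))n$, no sparse pair, and at least $\ell-|V(P)|+1$ vertices. By Lemma \ref{lem-lengths} the new vertex lies on a directed cycle of length $\ell-|V(P)|+1$. Expanding $P$ gives the required cycle.
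\end{proof}

\subsection{Colorings of type 2}\label{sub-2}
Let $X,Y,f$ be as in Definition \ref{def-ext}. Almost every vertex sees only $o(n)$ colors on its edges to $X$. Such a vertex sees more than $n/2$ colors in all, so all but $o(n)$ of its edges to $Y$ have a color that appears only once at that vertex. Applied to a typical vertex of $X$, this shows that $f$ takes each value $o(n)$ times. Call an edge \textit{private} if its color appears only once at each of its ends. After discarding $o(n)$ vertices we obtain $A_0\subseteq X$ and $Z_0\subseteq Y$ with the following properties.
\begin{itemize}
\item Each $a\in A_0$ has red edges to all but $o(n)$ vertices of $A_0$, and $c(az)=f(z)$ for all but $o(n)$ vertices $z\in Z_0$.
\item Each $z\in Z_0$ has edges of color $f(z)$ to all but $o(n)$ vertices of $A_0$, and private edges to all but $o(n)$ vertices of $Z_0$. Moreover, $f(z)$ is not red.
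\end{itemize}
A \textit{$Z_0$-path} is a properly colored path on $O(1)$ vertices with both ends in $Z_0$. Disjoint $Z_0$-paths can be joined by private edges without spoiling the coloring.

\begin{lemma}\label{lem-cover}
Every vertex lies on a $Z_0$-path. Moreover, there is a family of $o(n)$ disjoint $Z_0$-paths covering $V\setminus(A_0\cup Z_0)$ such that the sets $A_1\subseteq A_0$ and $Z_1\subseteq Z_0$ of uncovered vertices satisfy $|Z_1|\geq2\lceil|A_1|/2\rceil$.
\end{lemma}
\begin{proof}
Let $W$ be the set of vertices $u$ such that, for every color, at least $\eta n$ edges from $u$ to $A_0$ do not have that color. Every $u\notin W$ has a color $g(u)$ that appears on all but fewer than $\eta n$ of its edges to $A_0$. By the bound on $\delta^c(G)$, no color then appears on more than $2\eta n$ edges from $u$ to $Z_0$. Call an edge $uz$ with $z\in Z_0$ \textit{free at $u$} if $c(uz)\neq f(z)$. Partition $V\setminus W$ into four classes, and define $\val(u)$ and $\chi(u,\gamma)$, as follows.
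\[
\begin{array}{c|c|c|c|c|c}
\text{class}&g(u)&\text{free edges at }u&\val(u)&\chi(u,g(u))&\chi(u,\gamma)\text{ for }\gamma\neq g(u)\\ \hline
A&\text{red}&<3\eta n&-1&0&-1\\
H&\text{red}&\geq3\eta n&0&0&0\\
K&\text{not red}&<3\eta n&0&1&-1\\
Z&\text{not red}&\geq3\eta n&1&1&0
\end{array}
\]
Put $\val(u)=1$ for $u\in W$. We have $A_0\subseteq A$ and $Z_0\subseteq Z$. Let
\[
s:=\sum_{u\in V}\val(u)=|Z|+|W|-|A|=o(n).
\]

We build $Z_0$-paths by attaching two \textit{tails} to a vertex or an edge, which we call the \textit{core}. There are four kinds of tails at a vertex $u$. In each of them $a,a'\in A_0$ and $z,z'\in Z_0$. Apart from the first edge, the edge $aa'$ is red and every edge between $A_0$ and $Z_0$ has the color $f$ of its end in $Z_0$. The \textit{gain} of a tail is the number of its vertices in $A_0$ minus the number in $Z_0$, not counting $u$.
\[
\begin{array}{c|c|c|c}
\text{tail}&\text{vertices}&\text{first edge}&\text{gain}\\ \hline
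\text{long}&uaa'z&\text{not red}&1\\
\text{red}&uaz&\text{red}&0\\
\text{free}&uzaa'z'&\text{free at }u&0\\
\text{short}&uz&\text{arbitrary}&-1
\end{array}
\]
Tails are properly colored. Only red tails use an odd number of vertices of $A_0$ other than $u$.

Every vertex $u$ is the core of a \textit{standard} $Z_0$-path whose tails have total gain at least $\val(u)$. For $u\in A$ take a red and a short tail. For $u\in H$ take a red and a free tail. For $u\in K$ take a long and a short tail. For $u\in Z$ take a long and a free tail. For $u\in W$ take two edges of different colors to $A_0$, which give two long tails or a long and a red tail. Here and below every vertex of a tail can be chosen in $\Omega(n)$ ways, with the two edges at $u$ having different colors. This proves the first assertion.

Now let $xy$ be an edge outside $W$, of color $\gamma$, with $\chi(x,\gamma)\leq0$ and $\chi(y,\gamma)\leq0$. We can extend it to a $Z_0$-path in which the tail at each end $u$ has gain $\val(u)-\chi(u,\gamma)$. If $u\in A$, take a short tail when $\gamma$ is red, and a red tail otherwise. If $u\in H$, take a free tail. If $u\in K\cup Z$, take a long tail starting with color $g(u)$. Call $xy$ a \textit{saving edge} if $\chi(x,\gamma)+\chi(y,\gamma)<0$. For such an edge the total gain is at least $\val(x)+\val(y)+1$.

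Choose a matching $M$ of $o(n)$ edges of the kind just described. Take as cores the edges of $M$ and all other vertices outside $A_0\cup Z_0$, and attach disjoint tails greedily, giving the single vertices their standard paths. If $C$ is the set of core vertices, then
\begin{equation}\label{eq-sigma}
\sigma:=|Z_1|-|A_1|=s+\sum_{\text{tails}}\text{gain}-\sum_{u\in C}\val(u)\geq s+|\{\text{saving edges in }M\}|,
\end{equation}
\begin{equation}\label{eq-parity}
|A_1|\equiv|A|+|A\cap C|+|\{\text{red tails}\}|\pmod2.
\end{equation}
We are done if $\sigma\geq1$, or if $\sigma=0$ and $|A_1|$ is even. If $s\geq1$, take $M=\emptyset$. So assume $s\leq0$.

Let $e$ be the number of saving edges, and let $e_x$ be the number of them at $x$. From the table, $x$ has fewer than $\eta n$ saving edges to $A_0$ and fewer than $3\eta n$ to $Z_0$. So $e_x\leq5\eta n$. Let $t$ be the number of vertices of $Z$ that have a red edge to $A$.

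\begin{claim}\label{cl-count}
We have
\[
\sum_{x\in A}e_x\geq|A|\,\frac{-s+|H|-|K|-1}2+t\qquad\text{and}\qquad\sum_{x\in Z\cup K}e_x\geq|Z|\,\frac{-s+|K|-|H|+1}2-t.
\]
\end{claim}
\noindent{\it Proof of Claim \ref{cl-count}.}
We use $n=|A|+|H|+|K|+|Z|+|W|$ throughout. A vertex $x\in A$ has at least $(n-1)/2$ edges that are not red, and each of them is saving or ends in $K\cup Z\cup W$. At least $t$ edges between $A$ and $Z$ are red. Hence
\[
|A|\,\frac{n-1}2\leq|A|(|K|+|Z|+|W|)-t+\sum_{x\in A}e_x,
\]
which is the first inequality.

Let $p$ be the number of edges $xy$ with $x\in Z$, $y\in K$ and $c(xy)=g(y)$. Consider an edge $xy$ with $x\in Z$ and $c(xy)\neq g(x)$ that is not saving. Then $y\in Z\cup H\cup W$, or $y\in A$ and $xy$ is red, or $xy$ is counted by $p$. Counting the colors other than $g(x)$ seen by each $x\in Z$ gives
\[
|Z|\,\frac{n-1}2\leq|Z|(|Z|-1+|H|+|W|)+t+p+\sum_{x\in Z}e_x.
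\]
Next, consider an edge $yx$ with $y\in K$ and $c(xy)\neq g(y)$ that is not saving. Then $x\in W$, or $x\in K\cup Z$ and $c(xy)=g(x)$. Hence
\[
|K|\,\frac{n-1}2\leq|K|(|W|+|Z|)-p+\binom{|K|}2+\sum_{y\in K}e_y.
\]
This says that $\sum_{y\in K}e_y\geq p+|K|(|H|-s)/2\geq p$. Adding this to the inequality for $Z$ completes the proof. $\Box$

\medskip
Each sum in Claim \ref{cl-count} is at most $2e$. Divide the first inequality by $|A|$ and the second by $|Z|$, and add them. Since $t\leq|Z|$ and $|A|,|Z|=(1/2+o(1))n$, we get
\[
(8+o(1))\,e/n\geq-s-o(1).
\]
If $s\leq-1$, then $e\geq|s|n/10$. As $e_x\leq5\eta n$, there is a matching $M$ of $|s|+1$ saving edges, and then $\sigma\geq1$ by (\ref{eq-sigma}).

Finally let $s=0$. If there is a saving edge, we again get $\sigma\geq1$. So suppose $e=0$. The second inequality of Claim \ref{cl-count} shows that $H\neq\emptyset$ or $t\geq1$. We compare two families. The first has $M=\emptyset$. If $H\neq\emptyset$, the second also has $M=\emptyset$, but one vertex of $H$ gets two free tails instead of its standard path. If $H=\emptyset$, the second takes for $M$ a single red edge between $Z$ and $A$.

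Both families have $\sigma\geq0$, so we may assume that both have $\sigma=0$. Then each vertex of $W$ has exactly one red tail. In the first family so does each vertex of $H$ and of $A\cap C$. In the second, exactly one of these vertices has no red tail. By (\ref{eq-parity}), $|A_1|$ is even for one of the two families.
\end{proof}

\begin{lemma}\label{lem-type2}
If $G$ is extremal of type 2 and $\ell\to\infty$, then $v$ lies on a properly colored cycle of length $\ell$.
\end{lemma}
\begin{proof}
A \textit{block} is a $Z_0$-path $zaa'z'$ with $a,a'\in A_0$ whose edges have colors $f(z)$, red and $f(z')$.

Suppose $\ell<0.9n$. Start with a $Z_0$-path through $v$. Append blocks, each joined to the current path by a private edge, as long as the path stays below $\ell$ vertices. Then complete the cycle with between one and four vertices of $Z_0$, using private edges. At every step at least $0.04n$ vertices of each of $A_0$ and $Z_0$ are unused, so this can be done greedily.

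Suppose $\ell\geq0.9n$. Take the family from Lemma \ref{lem-cover}, and delete $n-\ell$ vertices other than $v$ from $A_1$. We still have $|Z_1|\geq2\lceil|A_1|/2\rceil$ and $|A_1|=\Omega(n)$. If $|A_1|$ is odd, use one $a\in A_1$ and two vertices $z,z'\in Z_1$ to form a $Z_0$-path $zaz'$. What remains of $A_1$ has even size, and is no larger than what remains of $Z_1$. It has a red perfect matching by Dirac's theorem. By Hall's theorem its vertices can be joined to distinct remaining vertices $z\in Z_1$ by edges of color $f(z)$. This covers it by blocks.

Regard each leftover vertex of $Z_1$ as a trivial path. We now have $N=\Omega(n)$ disjoint $Z_0$-paths that cover exactly $\ell$ vertices, including $v$. Give each path a direction. Draw an arc from one path to another if a private edge joins the last vertex of the former to the first vertex of the latter. This digraph has $\delta^0\geq N-o(n)$, so it is Hamiltonian by the theorem of Ghouila-Houri. A Hamilton cycle gives the required cycle in $G$.
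\end{proof}

\subsection{Cycles of bounded length}\label{sub-3}
\begin{lemma}\label{lem-short}
If $\ell\geq5$ is constant, then along a subsequence $v$ lies on a properly colored cycle of length $\ell$.
\end{lemma}
\begin{proof}
Put $f(x)=c(vx)$ for $x\neq v$, and choose $f(v)$ arbitrarily. At each $x\neq v$ select at least $(n-1)/2$ edges of distinct colors other than $f(x)$. None of them ends at $v$. Call $(x,y)$ a \textit{negative pair} if $xy$ is selected at $x$ and $c(xy)\neq f(y)$. Let $S$ be the set of $x\neq v$ such that $f$ takes the value $f(x)$ at most $\sqrt n$ times. Since $v$ sees more than $n/2$ colors, $|S|\geq n/2-\sqrt n$. Passing to a subsequence, we have one of two cases.

\medskip\noindent{\bf Case 1:} There are $o(n^2)$ negative pairs $(x,y)$ with $x\in S$.
At each $x$, at most $\sqrt n$ selected edges $xy$ have $y\notin S$ and color $f(y)$. So at least $|S|(n/2-o(n))$ edges $xy$ inside $S$ satisfy $c(xy)=f(y)\neq f(x)$. Hence $|S|=n-o(n)$, and $G$ is extremal of type 1 with function $f$. Now apply Lemma \ref{lem-type1}(b).

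\medskip\noindent{\bf Case 2:} There are $\Omega(n^2)$ negative pairs $(x,y)$ with $x\in S$.
Let $m=\ell-1$. It suffices to find a properly colored path on $m$ vertices in $G-v$ whose ends have different values of $f$, and in which the edge at each end $u$ does not have color $f(u)$.

By convexity, there is a set $Y$ of any prescribed constant size such that $\Omega(n)$ vertices $x\in S$ form negative pairs $(x,y)$ with all $y\in Y$. Among these vertices choose a set $X$ with $|X|\to\infty$ on which $f$ is injective and avoids $f(Y)$. Shrinking $X$ once for each $y\in Y$, we may assume that the edges from $y$ to $X$ have either distinct colors or a single color $g(y)$. Keeping half of $Y$, we may assume that the same alternative holds for all $y\in Y$.

If the colors are distinct, any path on $m$ vertices that starts in $X$ and alternates between $X$ and $Y$ will do. Otherwise $g$ is injective on $Y$, because selected edges have distinct colors, and $g(y)\notin f(X)\cup\{f(y)\}$. By Ramsey's theorem we may assume that $|Y|>2m$ and that $c(yy')\in\{g(y),g(y')\}$ holds either for all pairs in $Y$ or for none.

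If it holds for all pairs, direct $yy'$ towards $y'$ when $c(yy')=g(y')$. This tournament has a directed path $y_1\dots y_{m-1}$, and $xy_1\dots y_{m-1}$ is the required path for any $x\in X$.

If it holds for none, write $m=3j+r$ with $j\geq 1$ and $r\in\{1,2,3\}$. Any path
\[
x_1\,y_1y_1'\,x_2\,y_2y_2'\,x_3\dots y_jy_j'\,x_{j+1}\qquad(x_i\in X,\ y_i,y_i'\in Y)
\]
is properly colored, and it will do if $r=1$. If $r\geq2$, append one more vertex of $Y$. If $r=3$, also put a vertex $x_0\in X$ in front. To make this possible, choose $x_0$ and $x_1$ first, in an order for which $c(x_0x_1)\neq f(x_0)$, and then choose $y_1$ with $g(y_1)\neq c(x_0x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose there is a sequence of counterexamples $(G,v,\ell)$ with $n\to\infty$. We may assume that $\delta^c(G)/n$ converges, and that $\ell$ is constant or tends to infinity. Theorem \ref{thm-FM} and Lemma \ref{lem-short} rule out constant $\ell$. So $\ell\to\infty$. Take $D$ from Lemma \ref{lem-random}, with $\alpha=1$. If $D$ has no sparse pair, then Lemma \ref{lem-lengths} gives a properly colored cycle of length $\ell$ through $v$. Otherwise, along a subsequence $G$ has an obstruction, and by Lemma \ref{lem-obs} we may assume that it is extremal of type 1 or 2. Then Lemma \ref{lem-type1}(a) or Lemma \ref{lem-type2} gives such a cycle. In each case we have a contradiction.
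\end{proof}

\end{document}
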